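# The Hirota equations of $\mathbb P^1_{n-2,2,2}$ from its small quantum cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Milanov proved that the total descendant potential of $\mathbb P^1_{n-2,2,2}$ satisfies the Hirota equations of the extended D-Toda hierarchy. We give a short proof for all $n\ge3$, including the extended flows. It takes place at the origin of the Frobenius manifold, where the periods and the coefficients of the Hirota operator are elementary functions. It needs no mirror theorem, no monodromy group and no analytic continuation of phase factors.

## 1. Introduction

**Previous results.** Givental [G3] showed how to deduce Hirota equations from his higher genus formula and the Kontsevich–Witten theorem. Milanov [M1] and Milanov–Tseng [MT] adapted the method to $\mathbb P^1$ and $\mathbb P^1_{a,b}$. Milanov–Shen–Tseng [MST] treated all Fano orbifold lines, but without the flows given by the descendants of the unit. Cheng and Milanov [CM, Theorem 1] obtained the full system in type D, which is Theorem 1 below. I know of no other proof of it.

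Their proof works at a generic point of the Frobenius manifold. Besides the three general theorems recalled in Section 3, it uses:

1. the description of all reflection vectors in [MST], which rests on Landau–Ginzburg mirror symmetry and Iritani's $\Gamma$-integral structure;
2. the analytic continuation of two-variable phase factors [CM, §4], which rests on the Painlevé property of semisimple Frobenius manifolds;
3. integrality computations with the Euler pairing.

These tools show that a certain sum of vertex operators is single-valued and that its terms have the correct relative constants. The recent work [M2] on elliptic orbifold lines uses tools of the same kind.

**What is new.** The theorem is that of [CM]. The proof given here uses none of 1–3 and no lemma of [CM]. They are replaced by two observations. Put $k=n-2$.

* At the origin, the periods are elementary functions on three rational curves: the curve $\lambda=\xi^k+(Q^2/\xi)^k$ and two double covers of the $\lambda$-line. The coefficients of the Hirota operator are the $1$-forms
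$$\frac{Q\,d\xi}{\xi^2-Q^2}\qquad\text{and}\qquad \mp\frac{d\lambda}{4(\lambda-2(\pm Q)^k)}.$$
Verifying this amounts to summing a geometric progression. Single-valuedness and the relative constants can then be read off.
* The origin is not generic, since the canonical coordinates take only two values there. But the three curves meet in two nodes, at $\xi=\pm Q$, and at each node four terms combine into a product of two KdV identities.

**Credit.** The scheme of conjugating by $S$ and $R$ and cancelling poles is Givental's. So are the conjugation formulas, which we rederive. Computing at one special point was used for other Frobenius manifolds in [CLPS]. The small quantum ring and its semisimplicity are known [Ro, Ke], but we derive them directly. Our formulas were suggested by degenerating the type D superpotential of [DSZZ]. A similar three-component curve appears, for a different theory, in [IE].

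## 2. The statement

Let $k=n-2\ge1$, $X=\mathbb P^1_{k,2,2}$ and $Q\in\mathbb C^*$. Let $H$ be the Chen–Ruan cohomology of $X$, with point class $P$ and twisted classes $\phi_{1,a}$, $\phi_{2,1}$, $\phi_{3,1}$. We use the basis
$$\phi_0=\mathbf 1,\qquad \phi_a=\phi_{1,a}\ \ (0<a<k),\qquad \phi_k=P/k,\qquad \gamma_\pm=\phi_{2,1}\pm\phi_{3,1}.$$
Then $\deg\phi_a=a/k$ and $\deg\gamma_\pm=\frac12$. The nonzero pairings are $(\phi_a,\phi_{k-a})=1/k$ and $(\gamma_\pm,\gamma_\pm)=1$. Put $\theta=\frac12-\deg$, and let $\rho$ be the cup product with $c_1(X)=\phi_k$.

Put $\varepsilon=\hbar^{1/2}$, and write the descendant variables as $t(z)=\varepsilon T(z)$, where $T=\sum_{j\ge0}T_jz^j$. The total descendant potential is
$$\mathcal D=\exp\sum_{g,r}\frac{\varepsilon^{2g-2+r}}{r!}\langle T(\psi),\dots,T(\psi)\rangle_{g,r},\qquad \langle\cdots\rangle_{g,r}=\sum_dQ^d\langle\cdots\rangle_{g,r,d}.$$
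Factors of potentials that are independent of $T$ play no role and will be dropped.

**Vertex operators.** Let $\Omega(f,g)=\operatorname{Res}_{z=0}(f(-z),g(z))\,dz$, and let $[\ \cdot\ ]_+$ keep the nonnegative powers of $z$. For an $H$-valued series $f=\sum_{j\in\mathbb Z}f^{(j)}(-z)^j$ we have $\Omega(f,T)=\sum_{j\ge0}(f^{(-j-1)},T_j)$. Put
$$\Gamma_fF(T)=e^{\Omega(f,T)}F(T-[f]_+),\qquad B_f=\Gamma_f\otimes\Gamma_{-f},$$
so that
$$B_fF(T',T'')=e^{\Omega(f,T'-T'')}F(T'-[f]_+,\,T''+[f]_+).$$

**Periods.** For $M\in\operatorname{End}H$, call $f$ an *$M$-period* if its coefficients depend on $\lambda$ and satisfy
$$\partial_\lambda f^{(j)}=f^{(j+1)},\qquad(\lambda-M)f^{(j+1)}=(\theta-j-\tfrac12)f^{(j)}.\tag{1}$$
The second condition says $\nabla_Mf=(\lambda/z-\frac12)f$, where $\nabla_M=z\partial_z+M/z-\theta$. Every solution $J$ of
$$(\lambda-M)\,\partial_\lambda J=(\theta+\tfrac12)J\tag{2}$$
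is the coefficient $f^{(-1)}$ of a unique $M$-period. Indeed, for $j\ge0$ we differentiate, and for $j\le-2$ we use the second equation in (1), in which $\theta-j-\frac12$ is then invertible.

Let $\mathcal E$ consist of the $n$ symbols $\alpha_1,\dots,\alpha_k,\beta_+,\beta_-$ and their negatives. Put $\sigma_l=e^{2\pi\mathrm il/k}\lambda^{1/k}$. Define $\rho$-periods $\tilde f_\alpha$ and scalars $\tilde c_\alpha$ by $\tilde f_{-\alpha}=-\tilde f_\alpha$, $\tilde c_{-\alpha}=\tilde c_\alpha$ and
$$\begin{aligned}
\tilde f^{(-1)}_{\alpha_l}&=\log(-\sigma_l/Q)\,P+\sum_{a=1}^k\frac ka\,\sigma_l^a\,\phi_{k-a},&\qquad \tilde c_{\alpha_l}&=\frac{Q}{k\sigma_l^{k+1}},\\
\tilde f^{(-1)}_{\beta_\pm}&=\log(\mp1)\,P-2\lambda^{1/2}\gamma_\pm,&\tilde c_{\beta_\pm}&=\mp\frac1{4\lambda}.
\end{aligned}\tag{3}$$
Here $\log(-\sigma_l/Q)=\frac1k\log\lambda-\log Q+2\pi\mathrm i(\frac lk+\frac12)$, $\log(-1)=\pi\mathrm i$ and $\log1=0$.

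Finally, let $\omega=\sum_{j\ge1}\frac{\lambda^j}{j!}(t'_j-t''_j,P)$. The operator $\widetilde\Gamma^\#\otimes\widetilde\Gamma$ takes values in differential operators in a variable $x$ and acts by
$$F(t')G(t'')\longmapsto F(t'+x\mathbf 1)\circ e^{\omega\partial_x}\circ G(t''+x\mathbf 1).\tag{4}$$

**Theorem 1 (Cheng–Milanov).** *For every $m\in\mathbb Z$, the series*
$$(\widetilde\Gamma^\#\otimes\widetilde\Gamma)\sum_{\alpha\in\mathcal E}\tilde c_\alpha\,B_{\tilde f_\alpha}(\mathcal D\otimes\mathcal D),\qquad\text{evaluated at }(t'_0-t''_0,P)=m\varepsilon,\tag{5}$$
*is regular in $\lambda$: each of its coefficients is a polynomial in $\lambda$.*

For a fixed monomial in $t',t''$ the powers of $\lambda$ are bounded above. So the assertion is that all logarithms, fractional powers and negative powers cancel.

**Dictionary with [CM].** Their classes $\epsilon^1_l,\epsilon^2_1,\epsilon^3_1$ are our $\alpha_l,\beta_+,\beta_-$, and their $\tilde b_\alpha/\lambda$ is our $\tilde c_\alpha$. The dilaton shift drops out because the exponents involve only $t'-t''$. They define
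$$\tilde f_\alpha^{(j)}=e^{-\rho\partial_\lambda\partial_j}\Big(\frac{\lambda^{\theta-j-1/2}}{\Gamma(\theta-j+\frac12)}\Big)\Psi(\alpha),$$
where $\Psi$ is the $\Gamma$-modified Chern character. This satisfies (1) with $M=\rho$. At $j=-1$ the $\Gamma$-factors cancel and leave
$$\operatorname{rk}(\alpha)\big(\lambda\mathbf 1+\log(\lambda^{1/k}/Q)P\big)+2\pi\mathrm i\deg(\alpha)P+\sum_{\phi\text{ twisted}}\chi_\phi(\alpha)\frac{\lambda^{1-\deg\phi}}{1-\deg\phi}\,\phi .$$
The triple $(\operatorname{rk},\deg,\sum\chi_\phi\phi)$ equals $(1,\frac lk+\frac12,\sum_{0<a<k}e^{-2\pi\mathrm ila/k}\phi_a)$ for $\alpha_l$, $(0,\frac12,-\gamma_+)$ for $\beta_+$, and $(0,0,-\gamma_-)$ for $\beta_-$. This gives (3).

## 3. Three general theorems

Apart from the foundations of orbifold Gromov–Witten theory [AGV], we quote only the following results. All three are also used in [CM]. Let $\bullet$ be the small quantum product, and put $U=\phi_k\bullet$. A star denotes the adjoint.

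**(S) Descendants and ancestors** ([KM], [G2], [CG, Appendix 2]; see [MST] for $X$). Define $S=1+\sum_{l\ge1}S_lz^{-l}$ by $(S_la,b)=\langle a\psi^{l-1},b\rangle_{0,2}$. Then $S$ preserves $\Omega$, it satisfies $\nabla_US=S\nabla_\rho$, and
$$\mathcal D(T)=\exp\Big(\varepsilon^{-1}\langle T(\psi)\rangle_{0,1}+\tfrac12W(T,T)\Big)\,\mathcal A([ST]_+).\tag{6}$$
Here $\mathcal A$ is the total ancestor potential at the origin. The form $W(a,b)=\langle a(\psi),b(\psi)\rangle_{0,2}=\sum(a_j,W_{jl}b_l)$ is given by
$$\sum_{j,l\ge0} W_{jl}\,y^{-j}z^{-l}=\frac{S^*(y)S(z)-1}{y^{-1}+z^{-1}},\qquad\text{equivalently}\qquad W(a,b)=\Omega([Sa]_+,Sb).\tag{7}$$
Since $\overline{\mathcal M}_{g,r}$ has finite dimension, $\mathcal A\in\mathbb C[T][[\varepsilon]]$. That is, the coefficient of each power of $\varepsilon$ is a polynomial in finitely many variables. This is the reason for using $T$ rather than $t$.

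**(R) The Givental–Teleman theorem** ([G1], [Te, Theorem 1], in the conventions of [PPZ]). Suppose that $(H,\bullet)$ is semisimple. Let $e_i$ be *normalized idempotents*, that is, an orthonormal basis of multiples of the primitive idempotents, and write $T=\sum T^ie_i$. Then there is a series $R=1+R_1z+\cdots$ such that
$$R^*(-z)R(z)=1,\qquad\nabla_UR=R\,(z\partial_z+U/z),\qquad\mathcal A=\widehat R\prod_i\tau_i(T^i).$$
Here $\widehat RF(T)=(e^{\Delta}F)(R^{-1}T)$, where
$$\Delta=\frac12\sum(e_i,V_{jl}e_{i'})\frac{\partial^2}{\partial T^i_j\,\partial T^{i'}_l},\qquad\sum_{j,l\ge0} V_{jl}\,z^jy^l=\frac{1-R(z)^{-1}R(-y)}{z+y}.\tag{8}$$
Each $\tau_i$ is the Kontsevich–Witten function, with $\varepsilon$ rescaled and with its times $t_j$, $j\ge2$, translated by constants. By dimension, $\tau_i\in\mathbb C[T^i][[\varepsilon]]$. The operator $\widehat R$ preserves polynomials.

Teleman's theorem requires semisimplicity at a single point, and it does not require the eigenvalues of $U$ to be distinct. Since $X$ is Fano, the sums over $d$ are finite.

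**(K) The Kontsevich–Witten theorem** ([Wi], [Ko], in the bilinear form used in [G3]). Let $\varphi=\sum\varphi^{(j)}(-z)^j$, where $\varphi^{(j)}=\partial_w^j(2w)^{-1/2}$ is a multiple of $w^{-j-1/2}$ for every $j\in\mathbb Z$. Then
$$w^{-1/2}\big(B_{\varphi e_i}-B_{-\varphi e_i}\big)(\tau_i\otimes\tau_i)\tag{9}$$
contains only nonnegative integer powers of $w$.

This is the bilinear identity of KdV, with times $T^i_j/(2j+1)!!$ and spectral parameter $\sqrt{2w}$. It is a system of differential equations with constant coefficients, so translating the times preserves it.

## 4. The small quantum ring

From now on we write
$$\zeta=Q^2/\xi,\qquad p_0=1,\qquad p_a=\xi^a+\zeta^a\ \ (a\ge1),\qquad q_a=\xi^a-\zeta^a.$$
Let $Z=\{\xi:\xi^k=\zeta^k\}$, a set of $2k$ points. Let $H_0$ be the span of $\phi_0,\dots,\phi_k$.

**Lemma 2.**

(a) *$H_0$ is a subalgebra, and $\phi_a\mapsto p_a$ identifies it with the algebra of functions on $Z/(\xi\sim\zeta)$.*

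(b) *For $\xi\in Z$, let $\delta_\xi\in H_0$ be a multiple of the characteristic function of $\{\xi,\zeta\}$ with $(\delta_\xi,\delta_\xi)=1$. Then $H$ is semisimple. Its normalized idempotents are the $\delta_\xi$ with $\xi\ne\pm Q$, together with $(\delta_Q\pm\gamma_+)/\sqrt2$ and $(\delta_{-Q}\pm\gamma_-)/\sqrt2$.*

(c) *With $u_\pm=2(\pm Q)^k$, we have*
$$U\phi_0=\phi_k,\quad U\phi_a=2Q^{2a}\phi_{k-a}\ \ (0<a<k),\quad U\phi_k=4Q^{2k}\phi_0,\quad U\gamma_\pm=u_\pm\gamma_\pm.$$

*Proof.* We use three elementary facts about genus $0$ three-point invariants of degree $d$ of an orbifold line with orbifold Euler characteristic $\chi$.

* *Dimension.* In a nonzero invariant, the degrees of the insertions add up to $1+d\chi$.
* *Selection.* In a nonzero invariant, the degrees of the twisted insertions at an orbifold point of order $b$ add up to $d/b$ modulo $\mathbb Z$. This follows by pulling back the line bundle of degree $1/b$ attached to that point.
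* *Degree one.* The only stable map of degree one that sends the markings to three given distinct points is the identity. It is unobstructed and has no automorphisms.

First consider $Y=\mathbb P^1_{k,k}$, which has $\chi=2/k$, with Novikov variable $Q^2$. Let $\mathbf x_a,\mathbf y_a$ $(0<a<k)$ be the twisted classes at its two orbifold points, and put $\mathbf x_k=\mathbf y_k=P_Y/k$.

Suppose that $\langle\mathbf x_1,\mathbf x_a,\phi\rangle_{0,3,d}\ne0$ for a basis vector $\phi$, with $a<k$ and $d>0$. Dimension gives $2d\le1+a\le k$. Selection at the second point then gives $\phi=\mathbf y_d$. Dimension now gives $1+a=k+d$, which is impossible. Hence $\mathbf x_1\bullet\mathbf x_a$ equals the Chen–Ruan product $\mathbf x_{a+1}$. The same holds for $\mathbf y$.

In $\mathbf x_1\bullet\mathbf y_1$, dimension allows only $d\le1$. The degree $0$ term vanishes, and the identity map gives $\mathbf x_1\bullet\mathbf y_1=Q^2$. So the quantum ring of $Y$ is a quotient of $\mathbb C[\xi,\zeta]/(\xi\zeta-Q^2,\xi^k-\zeta^k)$, with $\mathbf x_a=\xi^a$ and $\mathbf y_a=\zeta^a$. Both rings have dimension $2k$, so they coincide. This is the ring of functions on $Z$.

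Now consider $X$, which has $\chi=1/k$. By selection, the number of insertions $\phi_{2,1}$ and the number of insertions $\phi_{3,1}$ are both congruent to $d$ modulo $2$. Hence $H_0$ is a subalgebra and $\gamma_\pm\bullet\gamma_\pm\in H_0$.

Let $\pi:Y\to X$ be the étale double cover whose coarse map is branched at the two points of order $2$ carrying $\phi_{2,1}$ and $\phi_{3,1}$. A genus $0$ stable map to $X$ with no marking in these two sectors has exactly two lifts to $Y$. Indeed, an étale double cover of a tree of orbifold spheres with no monodromy at the markings is trivial. So the moduli stacks for $Y$ form an étale double cover of those for $X$. The obstruction theories agree because $TY=\pi^*TX$. Therefore $\pi^*$ doubles both the pairing and the three-point function on $H_0$. Since $\pi^*\phi_a=p_a$, it identifies $H_0$, as an algebra, with the invariants of $\xi\leftrightarrow\zeta$. This proves (a).

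By dimension and selection, the only nonzero invariant containing $\phi_1$ and $\phi_{2,1}$ is $\langle\phi_1,\phi_{2,1},\phi_{3,1}\rangle_{0,3,1}=1$. So $\phi_1\bullet\phi_{2,1}=2Q\phi_{3,1}$, and by symmetry $\phi_1\bullet\gamma_\pm=\pm2Q\gamma_\pm$. The function $p_1$ separates the points of $Z/(\xi\sim\zeta)$, so $\phi_1$ generates $H_0$. Hence $H_0$ acts on $\gamma_\pm$ by evaluation at $\xi=\pm Q$. Together with (a), this gives (c).

Finally, let $(\delta,\gamma)$ be either $(\delta_Q,\gamma_+)$ or $(\delta_{-Q},\gamma_-)$. Then $\delta\bullet\delta=\kappa\delta$ and $\delta\bullet\gamma=\kappa\gamma$ for some $\kappa\neq0$. Pairing $\gamma\bullet\gamma\in H_0$ with all the $\delta_\xi$ gives $\gamma\bullet\gamma=\kappa\delta$. Thus $(\delta\pm\gamma)/2\kappa$ are orthogonal idempotents, which proves (b). ∎

## 5. The Hirota expression in closed form

For a root $\xi$ of the equation $\xi^k+\zeta^k=\lambda$, put
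$$\begin{aligned}
f_\xi^{(-1)}&=\log(-\xi/Q)\,P+\sum_{a=1}^k\frac ka\,q_a\,\phi_{k-a},&\qquad c_\xi&=\frac Q{k\,q_1q_k},\\
b_\pm^{(-1)}&=-2(\lambda-u_\pm)^{1/2}\gamma_\pm,& c_\pm&=\mp\frac1{4(\lambda-u_\pm)}.
\end{aligned}\tag{10}$$
Also put $h^{(-1)}=P$.

**Lemma 3.** *These formulas define $U$-periods $f_\xi$, $b_\pm$ and $h$. Each of the pairs $(f,c)=(f_\xi,c_\xi)$, $(b_\pm,c_\pm)$, $(\tilde f_\alpha,\tilde c_\alpha)$ satisfies*
$$\partial_\lambda\log c=-(f^{(0)},f^{(0)}).\tag{11}$$

*Proof.* The claims for $h$ and $b_\pm$ are immediate. For $\tilde f_\alpha$, the pairing in (11) equals $(k+1)/(k\lambda)$ if $\alpha=\alpha_l$ and $1/\lambda$ if $\alpha=\beta_\pm$, as required.

Let $D=\xi\partial_\xi$. Then $D\lambda=kq_k$ and $Dq_a=ap_a$, so
$$f_\xi^{(0)}=\frac1{q_k}\sum_{a=0}^kp_a\,\phi_{k-a},\qquad\text{that is,}\qquad(f^{(0)}_\xi,\phi_a)=\frac{p_a}{kq_k}.\tag{12}$$
To check (2), pair it with each basis vector and use Lemma 2(c). For $\gamma_\pm$ both sides vanish. For $\phi_0$ we get $\lambda=p_k$. For $\phi_a$ with $1\le a\le k$ we get the identity
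$$p_kp_a-2(\xi^k\zeta^a+\zeta^k\xi^a)=q_kq_a.$$
For (11), we sum a geometric progression:
$$\sum_{a=0}^kp_ap_{k-a}=(k+1)p_k+2\sum_{a=1}^{k-1}\xi^a\zeta^{k-a}=kp_k+\frac{p_1q_k}{q_1}.$$
Therefore
$$(f_\xi^{(0)},f_\xi^{(0)})=\frac1{kq_k}\Big(\frac{kp_k}{q_k}+\frac{p_1}{q_1}\Big)=\frac{D\log(q_1q_k)}{D\lambda}=-\partial_\lambda\log c_\xi.\qquad∎$$

Near $\lambda=\infty$, the $2k$ roots are $\xi_l=\sigma_l(1+O(\lambda^{-2}))$ and $\zeta_l=Q^2/\xi_l$ for $1\le l\le k$. Choose $\log(-\xi_l/Q)=-\log(-\zeta_l/Q)$ asymptotic to the logarithm in (3). Then $f_{\zeta_l}=-f_{\xi_l}$ and $c_{\zeta_l}=c_{\xi_l}$.

Put $W_\alpha=W([\tilde f_\alpha]_+,[\tilde f_\alpha]_+)$. This sum, and the sums defining $S\tilde f_\alpha$, converge $\lambda^{-1}$-adically, because $\tilde f_\alpha^{(j)}=O(\lambda^{-j})$ for $j\ge0$.

**Lemma 4.** *As expansions at $\lambda=\infty$,*
$$S\tilde f_{\alpha_l}=f_{\xi_l},\qquad S\tilde f_{\beta_\pm}=\log(\mp1)\,h+b_\pm,\qquad\tilde c_{\alpha_l}e^{W_{\alpha_l}}=c_{\xi_l},\qquad\tilde c_{\beta_\pm}e^{W_{\beta_\pm}}=c_\pm.$$

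*Proof.* Call a series $J$ in descending powers of $\lambda$ *small* if, for each homogeneous $\phi$, the series $(J,\phi)$ contains only powers $\lambda^p$ with $p<\deg\phi$. A small solution of (2) is zero. Indeed, its leading term $\lambda^pv$ would satisfy $(\theta+\frac12)v=pv$, so $v$ would pair nontrivially with a class of degree $p$.

Let $\tilde f=\tilde f_\alpha$. By (S), $f=S\tilde f$ is a $U$-period, and
$$f^{(-1)}-\tilde f^{(-1)}=\sum_{j\ge0}(-1)^{j+1}S_{j+1}\tilde f^{(j)}.$$
The coefficient of a basis vector $\phi'$ in $\tilde f^{(j)}$ is a multiple of $\lambda^{-j-\deg\phi'}$. If $\langle\phi'\psi^j,\phi\rangle_{0,2,d}\ne0$, then $d>0$, and by dimension this exponent equals $\deg\phi-d/k$. So $f^{(-1)}-\tilde f^{(-1)}$ is small. Comparing (3) with (10), the claimed value of $f^{(-1)}$ also differs from $\tilde f^{(-1)}$ by a small series. This proves the first two equalities.

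Next, differentiate $W_\alpha=\sum(-1)^{j+l}(\tilde f^{(j)},W_{jl}\tilde f^{(l)})$. With coefficients of negative index set to zero, (7) gives
$$\partial_\lambda W_\alpha=-\sum_{j,l\ge0}(-1)^{j+l}\big(\tilde f^{(j)},(W_{j-1,l}+W_{j,l-1})\tilde f^{(l)}\big)=(\tilde f^{(0)},\tilde f^{(0)})-(f^{(0)},f^{(0)}).$$
So the pair $(f,\tilde c_\alpha e^{W_\alpha})$ satisfies (11). Since $\langle\mathbf 1,\mathbf 1\rangle_{0,2}=0$, the series $W_\alpha$ contains only negative powers of $\lambda$. In each of the last two equalities, the two sides therefore have the same logarithmic derivative and the same leading term. ∎

**Removing the differential operators.** The right side of (4) equals $F(t'+x\mathbf 1)\,G(t''+(x+\omega)\mathbf 1)\,e^{\omega\partial_x}$. Let $\mathsf r$ be the substitution that eliminates the variable $(T''_0,P)$ by the equation
$$\sum_{j\ge0}\frac{\lambda^j}{j!}\,(T'_j-T''_j,P)=m.\tag{13}$$
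Then (5) is obtained from
$$\mathsf r\sum_{\alpha\in\mathcal E}\tilde c_\alpha B_{\tilde f_\alpha}(\mathcal D\otimes\mathcal D)\tag{14}$$
by replacing $t'_0$ with $t'_0+x\mathbf 1$ and multiplying on the right by $e^{\omega\partial_x}$. Both operations preserve regularity. So it suffices to prove that (14) is regular.

**Passing to ancestors.** Put $\bar T'=[ST']_+$ and $\bar T''=\mathsf r[ST'']_+$. For any series $f$, define
$$\Phi[f]=e^{\Omega(f,\bar T'-\bar T'')}\,\mathcal A(\bar T'-[f]_+)\,\mathcal A(\bar T''+[f]_+).$$
This is a power series in $\varepsilon$ and in the remaining variables $T',T''$. It has two properties.

* **Finiteness.** Each coefficient of $\Phi[f]$ is $e^{m(f^{(-1)},\mathbf 1)}$ times a polynomial in $\lambda$ and in finitely many $f^{(j)}$. This holds because $\mathcal A\in\mathbb C[T][[\varepsilon]]$ and the constant term of $\bar T'-\bar T''$ is $m\mathbf 1$.
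* **Quasi-periodicity.** For any scalar function $\kappa$, we have $\Phi[f+\kappa h]=e^{m\kappa}\Phi[f]$. Indeed, $h=S\tilde h$ for the $\rho$-period $\tilde h=\sum_{j\ge0}\frac{\lambda^j}{j!}P(-z)^{-j-1}$. Hence $[h]_+=0$, and $\Omega(h,\bar T'-\bar T'')=\mathsf r\,\Omega(\tilde h,T'-T'')=m$ by (13).

For $f=S\tilde f$ we have $[f]_+=[S[\tilde f]_+]_+$. By (7),
$$\Omega(\tilde f,T)=\Omega(f,ST)=\Omega(f,[ST]_+)+W([\tilde f]_+,T).$$
Now substitute (6) into $B_{\tilde f_\alpha}(\mathcal D\otimes\mathcal D)$ and expand the quadratic form. The shifts of the linear term cancel between the two factors, and we obtain
$$\mathsf r\,B_{\tilde f_\alpha}(\mathcal D\otimes\mathcal D)=G\,e^{W_\alpha}\,\Phi[S\tilde f_\alpha],$$
where
$$G=\mathsf r\exp\Big(\varepsilon^{-1}\langle(T'+T'')(\psi)\rangle_{0,1}+\tfrac12W(T',T')+\tfrac12W(T'',T'')\Big).$$
The factor $G$ is regular in $\lambda$ and independent of $\alpha$. By Lemma 4, the series (14) is $G$ times the expansion at infinity of
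$$\Xi=\sum_{\xi:\ \xi^k+\zeta^k=\lambda}c_\xi\,\Phi[f_\xi]\ +\ \sum_\pm(\mp1)^m\,c_\pm\big(\Phi[b_\pm]+\Phi[-b_\pm]\big).\tag{15}$$

**Lemma 5.** *The series $\Phi[f_\xi]$ does not depend on the branch of the logarithm. Each coefficient of $\Xi$ is a rational function of $\lambda$ with no finite poles outside $\{2Q^k,-2Q^k\}$.*

*Proof.* By (1), (10) and (12), the series $f_\xi-\log(-\xi/Q)h$ has coefficients in $H\otimes\mathbb C[\xi^{\pm1},q_k^{-1}]$. Its coefficient of index $-1$ is orthogonal to $\mathbf 1$. By the two properties above,
$$c_\xi\Phi[f_\xi]=c_\xi\,(-\xi/Q)^m\,\Phi[f_\xi-\log(-\xi/Q)h]$$
has coefficients in $\mathbb C[\xi^{\pm1},q_k^{-1}]$. Their sums over all roots are rational in $\lambda$. Finite poles can occur only where $q_k^2=\lambda^2-4Q^{2k}$ vanishes. The coefficients of $\Phi[b_\pm]+\Phi[-b_\pm]$ are even Laurent polynomials in $(\lambda-u_\pm)^{1/2}$, and $u_\pm\in\{2Q^k,-2Q^k\}$. ∎

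It remains to show that $\Xi$ has no pole at these two points.

## 6. A local cancellation lemma

The case $r=1$ of the next lemma is Givental's argument [G3]. The case $r=2$ will handle the nodes.

**Lemma 6.** *Let $u\in\mathbb C$ and $w=\lambda-u$. Let $e_1,\dots,e_r$ be distinct members of a basis of normalized idempotents. For each $s\in\{\pm1\}^r$, let $f_s$ be a $U$-period with $f_s^{(-1)}\in H[[w^{1/2}]]$, and let $c_s\in\mathbb C((w^{1/2}))$. Assume:*

1. *the part of $f_s$ with integer powers of $w$ does not depend on $s$;*
2. *$f_s^{(0)}=(2w)^{-1/2}(s_1e_1+\dots+s_re_r)+O(1)$;*
3. *$(f_s,c_s)$ satisfies (11), and the leading term of $c_s$ is $C\,s_1\cdots s_r\,w^{-r/2}$, with $C$ independent of $s$.*

*Then the coefficients of $\sum_sc_s\Phi[f_s]$ lie in $\mathbb C[[w]]$.*

*Proof.* In Steps 1 and 2 we fix $s$ and put $e=\sum s_ie_i$. Split $f_s=f_{\rm ev}+f_{\rm od}$ into integer and half-integer powers of $w$. Both parts are $U$-periods. By (1),
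$$f_{\rm ev}^{(j)}\in H[[w]],\qquad f_{\rm od}^{(j)}\in w^{-j-1/2}H[[w]].$$
These estimates make all the sums below converge $w$-adically.

*Step 1: the odd part is $R\varphi e$.* Put $g=R^{-1}f_{\rm od}$. By the differential equation for $R$, the series $g$ satisfies (1) with $M=U$ and with $\theta$ replaced by $0$. In particular,
$$(\lambda-U)\partial_\lambda g^{(0)}=-\tfrac12g^{(0)}.$$
So the component of $g^{(0)}$ in the $u'$-eigenspace of $U$ is a constant vector times $(\lambda-u')^{-1/2}$. It involves only half-integer powers of $w$, so it vanishes unless $u'=u$. Comparing leading terms gives $g^{(0)}=(2w)^{-1/2}e$. Differentiation is bijective on series in half-integer powers, so $g=\varphi e$.

*Step 2: commuting $\widehat R$ with $\Gamma_g$.* Put
$$\nu=\sum_{j,l\ge0}V_{jl}\,g^{(-l-1)}z^j,\qquad v_s=\Omega(g,\nu)=\sum_{j,l\ge0}(g^{(-j-1)},V_{jl}\,g^{(-l-1)})\in w\,\mathbb C[[w]].$$
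The linear form $\ell=\Omega(g,T)$ lies in $w^{1/2}\mathbb C[T][[w]]$. We have $e^{-\ell}\Delta e^{\ell}=\Delta+\partial_\nu+v_s/2$, where $\partial_\nu$ is the derivative in the direction $\nu$. Hence, for any polynomial $F$, the following holds in $\mathbb C[T]((w^{1/2}))$:
$$\widehat R\,\Gamma_gF(T)=e^{v_s/2}\,e^{\Omega(g,R^{-1}T)}\,(e^\Delta F)(R^{-1}T-[g]_++\nu).$$
By (8),
$$R(z)\sum_{j,l}V_{jl}z^jy^l=\frac{R(z)-R(-y)}{z+y}=-\sum_{l\ge0}y^l\,[R(z)(-z)^{-l-1}]_+ .$$
This gives $R([g]_+-\nu)=[Rg]_+$. Also $\Omega(g,R^{-1}T)=\Omega(Rg,T)$. So $\widehat R\,\Gamma_g=e^{v_s/2}\,\Gamma_{Rg}\widehat R$, and therefore
$$(\widehat R\otimes\widehat R)\,B_{\varphi e}=e^{v_s}B_{f_{\rm od}}\,(\widehat R\otimes\widehat R).\tag{16}$$

*Step 3: applying KdV.* Let $\mathcal R=\mathbb C[T',T''][[w,\varepsilon]]$ and $\tau=\prod_i\tau_i$. By (K), the series (9) lie in $\mathcal R$. Multiply them for $i=1,\dots,r$, and multiply by $\tau_i\otimes\tau_i$ for the remaining $i$. This gives
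$$\sum_ss_1\cdots s_r\,w^{-r/2}\,B_{\varphi\,(s_1e_1+\dots+s_re_r)}(\tau\otimes\tau)\in\mathcal R.$$
The operator $\widehat R\otimes\widehat R$ acts on each coefficient of $w$ and $\varepsilon$, so it preserves $\mathcal R$. By (16) and (R),
$$N(T',T''):=\sum_ss_1\cdots s_r\,w^{-r/2}\,e^{v_s}\,B_{f_s-f_{\rm ev}}(\mathcal A\otimes\mathcal A)\in\mathcal R.$$

*Step 4: restoring the even part.* Since $N\in\mathcal R$ and $f_{\rm ev}^{(j)}\in H[[w]]$, the series
$$e^{\Omega(f_{\rm ev},\bar T'-\bar T'')}\,N\big(\bar T'-[f_{\rm ev}]_+,\ \bar T''+[f_{\rm ev}]_+\big)$$
is well defined and has coefficients in $\mathbb C[[w]]$. By the definition of $B_f$, it equals $\sum_sd_s\Phi[f_s]$, where
$$d_s=s_1\cdots s_r\,w^{-r/2}\,e^{v_s-2n_s},\qquad n_s=\sum_{j\ge0}(-1)^j(f_{\rm od}^{(-j-1)},f_{\rm ev}^{(j)})\in w^{1/2}\mathbb C[[w]].$$
The derivative of $n_s$ telescopes to $(f_{\rm od}^{(0)},f_{\rm ev}^{(0)})$. By (8) and $R(z)^{-1}=R^*(-z)$,
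$$\partial_\lambda v_s=\sum_{j,l\ge0}\big(g^{(-j)},(V_{j-1,l}+V_{j,l-1})g^{(-l)}\big)=\frac r{2w}-(f_{\rm od}^{(0)},f_{\rm od}^{(0)}).$$
Hence $\partial_\lambda\log d_s=(f_{\rm ev}^{(0)},f_{\rm ev}^{(0)})-(f_s^{(0)},f_s^{(0)})$. By assumption 3,
$$\frac{c_s}{d_s}=C\exp\Big(-\int_0^w(f_{\rm ev}^{(0)},f_{\rm ev}^{(0)})\,dw\Big).$$
This ratio lies in $\mathbb C[[w]]$ and does not depend on $s$, which proves the lemma. ∎

## 7. Proof of Theorem 1

Let $u\in\{2Q^k,-2Q^k\}$ and $w=\lambda-u$. Since $w=\xi^{-k}(\xi^k-u/2)^2$, the $2k$ roots in (15) collide in pairs at $k$ points $\xi_0\in Z$. At each such point $w^{1/2}$ is a local coordinate. The two roots in a pair are exchanged by $w^{1/2}\mapsto-w^{1/2}$. We use the same local branch of the logarithm for both, as Lemma 5 allows. Their periods then have equal even parts and opposite odd parts.

By (12), $f_\xi^{(0)}$ has a simple pole at $\xi_0$. Its leading coefficient lies in $H_0$, and pairing with it is proportional to evaluation at $\xi_0$. So this coefficient is a multiple of $\delta_{\xi_0}$. Its length is determined by (11).

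**The points $\xi_0\ne\pm Q$.** Here $c_\xi=Q/(kq_1q_k)$ has a simple pole. Its two branches therefore have opposite leading terms, of order $w^{-1/2}$. By (11), $(f_\xi^{(0)},f_\xi^{(0)})\sim1/(2w)$. So on the two branches
$$f_\xi^{(0)}=\pm(2w)^{-1/2}\delta_{\xi_0}+O(1).$$
By Lemma 2(b), $\delta_{\xi_0}$ is a normalized idempotent. Lemma 6 with $r=1$ shows that the sum of these two terms of (15) has no pole.

**The points $\xi_0=\pm Q$.** Fix the sign, so that $u=u_\pm$. Write $\delta=\delta_{\pm Q}$, $\gamma=\gamma_\pm$, $b=b_\pm$ and $\kappa=\log(\mp1)$. Put $\xi=\pm Qe^\eta$. Then
$$w=u(\cosh k\eta-1),\qquad c_\xi=\pm\frac1{2ku\,\sinh\eta\,\sinh k\eta}\sim\pm\frac1{4w},\qquad\text{while}\qquad c_\pm=\mp\frac1{4w}.$$
We group the two colliding roots with the two terms of (15) that contain $b$. By quasi-periodicity, the latter are $c_\pm\Phi[\kappa h+b]$ and $c_\pm\Phi[\kappa h-b]$.

Choose $\log(-\xi/Q)=\kappa+\eta$. By (10), $f_\xi^{(-1)}-\kappa P$ is odd in $\eta$, and hence odd in $w^{1/2}$. So all four periods have the same even part $\kappa h$.

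By Lemma 2(b), $e_1=(\delta+\gamma)/\sqrt2$ and $e_2=(\delta-\gamma)/\sqrt2$ are normalized idempotents. By (11), $(f_\xi^{(0)},f_\xi^{(0)})\sim1/w$. The four terms therefore have the following leading behaviour.

| Terms | Leading term of $f^{(0)}$ | $s_1s_2$ | Leading term of $c$ |
|---|---|---|---|
| the two roots | $w^{-1/2}\delta=(2w)^{-1/2}(e_1+e_2)$ and its negative | $+1$ | $\pm1/(4w)$ |
| $\kappa h-b$ and $\kappa h+b$ | $w^{-1/2}\gamma=(2w)^{-1/2}(e_1-e_2)$ and its negative | $-1$ | $\mp1/(4w)$ |

These are the hypotheses of Lemma 6 with $r=2$ and $C=\pm\frac14$. So the sum of the four terms has no pole.

The only terms of (15) not yet considered contain $b_\pm$ with $u_\pm\ne u$, and they are holomorphic at $u$. Thus every coefficient of $\Xi$ is a rational function of $\lambda$ without finite poles, that is, a polynomial. Hence (14) is regular in $\lambda$, and so is (5). ∎
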